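# Exact Pauli models and polynomial-time simulation of error correction with Lindblad dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stabilizer error correction under local Lindblad noise whose coherent, dissipative and crosstalk terms need not commute. The usual Pauli approximation of such noise is uncontrolled and can underestimate the failure rate. We prove that a different Pauli model is exact. In sparse Clifford error-correction circuits, the detectors and logical observables have exactly the joint distribution produced by local stochastic Pauli noise of rate $O(\varepsilon^2)$, where $\varepsilon$ is the noise amplitude. Thresholds against local stochastic noise therefore carry over with the same decoder. This includes the surface code at circuit level, and it allows a shared non-Markovian bath. In the code-capacity setting, for any low-density parity-check code of distance $\Omega(\log n)$ and $\varepsilon$ below a constant, we sample the exact model to total variation distance $\delta$ in time $\mathrm{poly}(n/\delta)$. For up to logarithmically many logical qubits, the algorithm also follows the coherent logical state through repeated syndrome cycles. The results are asymptotic, with constants far from those of present devices.

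## I. Introduction

Quantum error correction is designed and tested mostly with stochastic Pauli noise. Such noise can be simulated efficiently [1], and thresholds can be proved whenever it is *local stochastic*, meaning that any $j$ given locations are all faulty with probability at most $p^j$ [2–4]. Physical qubits are better described by a Lindblad equation. Different error histories then interfere, and neither property is immediate.

Schwartzman-Nowik, Shirizly and Landa [5] compared Lindblad dynamics with several approximations on the five-qubit code. They found that twirling each noise term can underestimate the failure rate by a factor of three at arbitrarily weak crosstalk. They also found that a rescaled Pauli channel misses the buildup of logical phases over many cycles. They asked what happens with larger codes and circuit-level noise, and noted that simulating large codes is the obstacle.

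Later work has progressed in two directions. The first concerns thresholds. These were long known for concatenated codes under general noise [6,7], but the proofs did not extend to surface codes [8], and analyses of logical coherence needed restrictive assumptions [9,10]. Thresholds have recently been proved for linear-distance codes [11], for topological codes [12,13], and for low-density parity-check (LDPC) codes at code capacity with optimal or minimum-weight decoding [14]. Zhao, Han and Liu [15] reached the circuit level for single-shot codes with linear confinement, a property the two-dimensional surface code lacks. They left a persistent bath as an open case. These proofs treat particular decoders or classes of decoders.

The second direction is simulation. Exact polynomial-time algorithms exist for surface codes with only $Z$ rotations [16] or only nearest-neighbor $ZZ$ crosstalk [17]. When both are present with general angles, sampling to multiplicative error is hard unless the polynomial hierarchy collapses [17]. Truncated tensor networks [18] and perturbative detector error models [19] handle general noise, but without an accuracy guarantee at fixed noise strength and growing size.

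In this paper we replace the twirled model by one that is exact. The main results are the following.

1. The exact model is local stochastic with rate $O(\varepsilon^2)$ (Theorem 1). This holds at circuit level and involves no error term. It transfers failure bounds from stochastic noise to Lindblad noise for all decoders at once.
2. At code capacity and weak constant noise, the model can be sampled in polynomial time to any accuracy (Theorem 2). To our knowledge, this is the first such guarantee for general local noise, even for the surface code.

Several tools come from earlier work. Summing over unconstrained fault locations before taking norms goes back to Ref. [7] and was adapted to LDPC clusters in Refs. [13,14]. The comparison with a minimum-weight error is from Refs. [2,3]. The sampler proceeds gate by gate, as in Ref. [20]. Its core combines a polymer recursion [21] with the idea of certifying ratios by a linear program [22], and the analysis is an analog of disagreement percolation [23] for complex weights.

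Section II defines the noise, Sec. III the measures of performance, and Sec. IV the two models that we use. Section V states the results and Sec. VI discusses their limits. The proofs are in the appendices.

## II. The Lindbladian noise model

Between layers of ideal operations, the qubits evolve for a time $t$ under

$$\frac{\partial\rho}{\partial t}=\sum_a\Big(-i[H_a,\rho]+\sum_\mu\big(L_{a\mu}\rho L_{a\mu}^\dagger-\tfrac12\{L_{a\mu}^\dagger L_{a\mu},\rho\}\big)\Big).\tag{1}$$

A *location* $a$ is one term in one time interval, and it acts on at most $q$ qubits. The set $\Lambda$ of locations has $M$ elements. We define

$$\gamma_a=\sum_\mu\|L_{a\mu}\|^2,\qquad \theta_a=t(\|H_a\|+\gamma_a),\qquad \varepsilon^2=\max_a\big(\theta_a^2+e^{\gamma_at}-1\big).\tag{2}$$

This includes the detuning, damping and crosstalk of Ref. [5]. A coupling $\frac12\zeta\,\sigma^z\sigma^z$ contributes $\varepsilon^2=(\zeta t/2)^2$, and relaxation contributes $\varepsilon^2\approx t/T_1$. Thus $\varepsilon^2$ has the order of the twirled error probability.

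Theorem 1 permits two extensions.

- The operators may depend piecewise continuously on time, with norms replaced by their suprema. Noise during a layer of gates then takes the form (1) in the interaction picture, with a larger $q$.
- The operators may also act on a common finite-dimensional bath that has an arbitrary Hamiltonian and is initially uncorrelated with the qubits.

## III. Analysis of code performance

### A. Detectors and failure rates

An *experiment* is a circuit of stabilizer-state preparations, Clifford gates and Pauli measurements. Its *detectors* $y$ and *logical observables* $z$ are parities of outcomes that vanish without noise. We write $x=(y,z)$. Pauli corrections conditioned on earlier outcomes are allowed, and their known effect is subtracted from $x$. A decoder is a function $\hat z(y)$, and

$$P_{\rm fail}=\Pr[\hat z(y)\ne z].\tag{3}$$

In a *code-capacity* experiment, the $k$ logical qubits of an $n$-qubit stabilizer code are maximally entangled with a noiseless reference, in a state $|\Psi\rangle$. One interval of noise is followed by an ideal measurement of the checks, giving $y$, and of the $2k$ logical Bell stabilizers, giving $z$. Here $P_{\rm fail}$ is the entanglement infidelity after correction. For $k=1$, the infidelity averaged over the six Pauli eigenstates used in Ref. [5] is $\frac23P_{\rm fail}$.

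### B. Fault patterns and the location graph

For each $a$, fix a group $\mathcal G_a$ of Paulis on its qubits whose span contains $H_a$ and all $L_{a\mu}$ (with bath operators as coefficients, if there is a bath). A *pattern* $f$ assigns an element of $\mathcal G_a$, modulo phase, to each location. Its weight is the number of nontrivial entries. Inserting $f$ into the ideal circuit gives a definite outcome $\sigma(f)$, and $\sigma$ is additive.

The *fault distance* $d$ is the least weight of a pattern with $y=0$ and $z\neq0$. It is infinite if no such pattern exists.

Two locations are *adjacent* if they share a qubit in the same interval, or if both can flip the same detector. Let $X^+$ denote a set $X$ together with its neighbors, and suppose $|\{a\}^+|\le\Delta$ for all $a$. We set

$$D=2e\Delta M^{1/d}.\tag{4}$$

A family of experiments is *sparse* if $q$ and $D$ are bounded. At code capacity, this covers all LDPC codes of distance $\Omega(\log n)$ in which each qubit is involved in boundedly many noise terms. It also covers their usual bounded-depth syndrome circuits whenever $d=\Omega(\log M)$. No geometry is assumed.

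## IV. The approximation hierarchy

### A. Composite channels with many steps

Divide each interval into $r$ steps of length $h=t/r$. In every step, apply for each location in turn the channel with Kraus operators

$$A_{a0}=e^{-ihH_a}\Big(1-h\sum_\mu L_{a\mu}^\dagger L_{a\mu}\Big)^{1/2},\qquad A_{a\mu}=\sqrt h\,L_{a\mu}.\tag{5}$$

We call one such channel a *slice*. This is a many-step version of the composite channel of Ref. [5], and it converges to the Lindblad dynamics as $r\to\infty$.

For time-independent noise with no bath, $\varepsilon\le1$ and $r\ge M$, one step has diamond-norm error $O(M^2/r^2)$. One interval therefore has error $O(M^2/r)$.

### B. The exact Pauli model

For each attainable $x$, let $E(x)$ be the pattern of least weight with $\sigma(E)=x$. Ties are broken lexicographically, using fixed orders on $\Lambda$ and on each $\mathcal G_a$. The *exact Pauli model* draws $x$ from its distribution under the Lindblad dynamics and inserts $E(x)$ into the ideal circuit.

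By construction, this model reproduces the distribution of $x$, and hence $P_{\rm fail}$ for every decoder. It accounts for the interference behind the factor of three in Ref. [5]. What requires proof is that it retains the two properties that make Pauli noise useful.

## V. Results

### A. The exact model is local stochastic

**Theorem 1.** *For every experiment, every noise of the form (1) and every $S\subseteq\Lambda$,*

$$\Pr[S\subseteq\operatorname{supp}E(x)]\le p^{|S|},\qquad p=(384\,D^3\varepsilon)^2.\tag{6}$$

The proof is in App. B. For sparse families $p=O(\varepsilon^2)$. This order is optimal, since a single detectable rotation of amplitude $\varepsilon$ already triggers a detector with probability close to $\varepsilon^2$.

### B. Thresholds for arbitrary decoders

**Corollary 1.** *If a decoder fails with probability at most $g(p)$ under every local stochastic distribution of patterns with rate $p$, then it fails with probability at most $g\big((384D^3\varepsilon)^2\big)$ under the noise (1). In particular, minimum-weight decoding satisfies*

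$$P_{\rm fail}\le2M\,(768\,e\Delta D^3\varepsilon)^d\tag{7}$$

*whenever the quantity in parentheses is at most $1/2$.*

Some threshold theorems count faults on qubits at given times, whereas a crosstalk term acts on several qubits. Each location affects at most $q$ such positions, and each position is affected by at most $\Delta$ locations. The faulty positions are thus local stochastic with rate $\Delta p^{1/q}$, so these theorems apply too.

For example, Ref. [4] proves that the union-find decoder on the rotated surface code has a positive threshold against circuit-level local stochastic Pauli noise. By Corollary 1, the same circuit and decoder have a positive threshold against coherent, dissipative and crosstalk noise, even with a shared bath. Together with Eq. (7), this settles for memory experiments the question raised in Ref. [8].

Theorem 1 also covers repeated cycles with active correction. The number $T$ of cycles enters only through $M^{1/d}$. For $T\le e^{O(d)}$, the failure probability, including all coherent buildup, is therefore that of a local stochastic model with rate $O(\varepsilon^2)$. This model may be correlated in time, which the rescaled channel of Ref. [5] is not.

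### C. Simulation in polynomial time

**Theorem 2.** *Consider a code-capacity experiment with time-independent noise and no bath. Suppose that*

$$\varepsilon\le s^{20\Delta},\qquad s=\frac1{4^{q+1}D^2}.\tag{8}$$

*For every $0<\delta<1$, a classical algorithm samples $E(x)$, and hence $x$, to total variation distance $\delta$. Its running time is at most $c\,(n/\delta)^{c'}$, where $c$ depends only on $q$, $\Delta$ and $D$, and $c'$ is an absolute constant.*

The proof is in Apps. C and D. Condition (8) does not depend on $n$ in a sparse family, so a typical sample may contain a number of faults proportional to $n$. There is also no lower limit on $\delta$. The failure rate of any efficient decoder can thus be estimated to additive error $\delta$ in time $\mathrm{poly}(n/\delta)$, as with Monte Carlo simulation of Pauli noise.

The theorem applies to simultaneous $Z$ and $ZZ$ rotations on the surface code. This is consistent with Ref. [17], whose hardness result concerns multiplicative error and angles that are multiples of $\pi/8$.

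For the trivial code with checks $\sigma^z_i$, we have $d=\infty$. The theorem then samples computational-basis measurements of $|0\rangle^{\otimes n}$ after a small constant time of any bounded-degree Lindblad evolution. Related short-time samplers, for a restricted class of measurements, appear in Ref. [24].

The difficulty is that the amplitude of a syndrome is a sum of complex terms that can nearly cancel, so an expansion of its logarithm need not converge. We instead write linear equations for amplitudes with small regions removed. We then show that, for typical syndromes, all suitably bounded approximate solutions give nearly the same state.

### D. Dynamics of syndrome cycles

The algorithm computes amplitudes with their phases, so it also captures logical coherence.

**Corollary 2.** *Under the assumptions of Theorem 2, consider $T$ cycles of noise and ideal syndrome measurement, starting from a given pure code state. Allow any efficiently computable Pauli feedback, which may use syndromes with classical readout errors. One can sample the syndrome history, together with a description of the final state as a Pauli operator times a logical state vector, in time $\mathrm{poly}(n,T,2^k,1/\delta)$. The average output is within trace distance $\delta$ of the true classical–quantum state.*

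For $k=O(\log n)$, this gives polynomial-time access to both the logical infidelity and the coherent matrix element that Ref. [5] followed for five qubits.

## VI. Summary and outlook

Local Lindblad noise has exactly the detector and logical statistics of a local stochastic Pauli model. For weak noise at code capacity, that model can be sampled efficiently. The failures reported in Ref. [5] are therefore failures of independent twirled faults, and a correlated Pauli model avoids them for these statistics.

The results have three limits. First, the constants are not optimized. The strength in Eq. (8) is far below that of any device, and we have not implemented the algorithm. Second, Theorem 1 concerns the distribution of $x$ in Clifford circuits. It does not say that the logical channel is a Pauli channel, and it gives failure probabilities where Refs. [14,15] give diamond distances. Third, Theorem 2 uses the fact that nonadjacent faults commute, which can fail for faults at different times in a circuit. A circuit-level sampler remains open, as does the largest noise strength at which efficient sampling is possible.

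## Appendix A: Counting clusters and bounding fault paths

Call a connected set *large* if it has at least $d$ locations, and *small* otherwise. A set is *$S$-admissible* if each of its connected components meets $S$ or is large. Unions of admissible sets are admissible. We use the standard bound that at most $(e\Delta)^j$ connected sets of size $j$ contain a given vertex [25].

**Lemma 1.** $\sum_{U\ S\text{-admissible}}D^{-|U|}\le3\cdot2^{|S|}$.

*Proof.* Each element of $S$ lies in no component or in one connected set. This contributes a factor of at most $1+\sum_{j\ge1}2^{-j}=2$. The large components contribute at most

$$\exp\Big(M\sum_{j\ge d}(2M^{1/d})^{-j}\Big)\le\exp(2^{1-d})\le e.\qquad\square$$

From now on we work with the sliced process at a fixed large $r$. All bounds are uniform in $r$, and they remain valid if the noise stops after any given slice.

Replace each slice by the isometry $\sum_\mu A_{a\mu}\otimes|\mu\rangle$, with $\mu=0$ included. The new registers hold a *record* $\kappa$. Let $J$ be the set of locations with a jump, meaning some $\mu\ne0$. Let $m_a(\kappa_a)$ be the product of the norms of the jump operators $A_{a\mu}$ in the record of $a$, with $m_a=1$ if there are none. Equation (5) gives

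$$\|A_{a0}\|\le1,\qquad\|A_{a0}-1\|\le\theta_a/r,\qquad\sum_{\kappa_a\ne0}m_a^2\le e^{\gamma_at}-1.\tag{A1}$$

To *switch off* a location is to replace its slices by $1\otimes|0\rangle$. Defer all measurements, purify the input to a state $|\Psi\rangle$, and count the free evolution of the bath among the ideal operations. Let $W[X]$ be the isometry of the experiment with only the locations in $X$ switched on. For disjoint $F$ and $X$, define

$$W_{F|X}=\sum_{Y\subseteq F}(-1)^{|F\setminus Y|}W[X\cup Y],\qquad W_F=W_{F|\emptyset}.$$

Möbius inversion gives

$$W[\Lambda]=\sum_FW_F,\qquad\sum_{F'\subseteq X}W_{F\cup F'}=W_{F|X}.\tag{A2}$$

**Lemma 2.** *We have $\|W_{F|X}\|\le\varepsilon^{|F|}$ and $\Pr[S\subseteq J]\le\varepsilon^{2|S|}$.*

*Proof.* Fix the record on $F$, with jumps at $J\subseteq F$. Only the terms with $Y\supseteq J$ contribute.

For $a\in F\setminus J$, the difference between on and off telescopes into $r$ terms. Each has one factor $A_{a0}-1$, and the other slices of $a$ are $1$ or $A_{a0}$. Do this for all such $a$ simultaneously. Apart from the jumps in $F$, all remaining factors are contractions. This component of $W_{F|X}$ therefore has norm at most $\prod_{a\in J}m_a\prod_{a\in F\setminus J}\theta_a$.

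Different records are orthogonal, so

$$\|W_{F|X}\|^2\le\prod_{a\in F}\big(\theta_a^2+e^{\gamma_at}-1\big)\le\varepsilon^{2|F|}.$$

For the second claim, the component of $W[\Lambda]$ with a given record on $S$ has norm at most $\prod_{a\in S}m_a$. Sum the squares over records with a jump at every $a\in S$. $\square$

This proof does not require any operators to commute.

## Appendix B: Local stochasticity of the exact model

*Proof of Theorem 1.* Fix $S\neq\emptyset$. We write $E$ for both $E(x)$ and its support, and $f_X$ for the restriction of a pattern $f$ to $X$. Let $Q_x$ project on the outcome $x$. We must bound the norm of $\sum_{x:\,S\subseteq E}Q_xW[\Lambda]|\Psi\rangle$. Consider one such $x$.

**Dense regions.** Construct a set $R$, depending on $x$, as follows. Start from $S$. Repeatedly add a large connected set that is disjoint from the current $R$ and has at least half of its elements in $E$. When no such set remains,

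$$|R\setminus E|\le|R\cap E|,\tag{B1}$$

and every large connected set disjoint from $R$ has more than half of its elements outside $E$.

**Comparison of weights.** Given $F\subseteq\Lambda$, let $G$ be the union of the components of $F\cup E\cup R$ that meet $S$ or are large. Then $R\subseteq G$. Put $F_G=F\cap G$.

The operator $W_F$ is a linear combination of ideal circuits with patterns supported in $F$. If $Q_xW_F|\Psi\rangle\ne0$, then some such pattern $f$ has $\sigma(f)=x$.

Each detector can be flipped from at most one component. On every component $C$ outside $G$, the patterns $f_C$ and $E_C$ thus flip the same detectors. Since $|C|<d$, they also flip the same observables. It follows that $\sigma(f_G)=\sigma(E_G)$.

Minimality of $E$ now gives $|E\cap G|\le|F_G|$. With Eq. (B1),

$$|F_G|\ge|S|,\qquad|G|\le|F_G|+|E\cap G|+|R\setminus E|\le3|F_G|.\tag{B2}$$

We may therefore drop all terms whose pair $(G,F_G)$ violates Eq. (B2).

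**Resummation.** For fixed $x$, $G$ and $F_G$, the remainder $F'=F\setminus G$ ranges over the subsets of $\Lambda\setminus G^+$ for which $F'\cup(E\setminus G)$ has no large component.

The indicator of this last condition is $\sum_\Gamma(-1)^{c(\Gamma)}$. Here $\Gamma$ runs over unions of large components of $F'\cup(E\setminus G)$, including the empty union, and $c(\Gamma)$ counts its components.

Exchange the sums, and fix $\Gamma$ and $F_\Gamma=F'\cap\Gamma$. Because $\Gamma$ is disjoint from $R$,

$$|F_\Gamma|\ge|\Gamma\setminus E|\ge|\Gamma|/2.\tag{B3}$$

Put $U=G\cup\Gamma$. The rest of $F'$ is now an arbitrary subset of $\Lambda\setminus U^+$, and Eq. (A2) sums it.

All other conditions involve only $x$ and the tuple $\tau=(G,\Gamma,F_G,F_\Gamma)$. Let $Q_\tau$ be the sum of $Q_x$ over those $x$ that satisfy these conditions and have $S\subseteq E(x)$. It is an orthogonal projector, and

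$$\sum_{x:\,S\subseteq E}Q_xW[\Lambda]|\Psi\rangle=\sum_\tau(-1)^{c(\Gamma)}Q_\tau\,W_{F_G\cup F_\Gamma\,|\,\Lambda\setminus U^+}|\Psi\rangle.\tag{B4}$$

**Counting.** The set $U$ is $S$-admissible, and at most $4^{|U|}$ tuples give the same $U$. By Eqs. (B2) and (B3), the number $j=|F_G|+|F_\Gamma|$ is at least $\max(|S|,|U|/3)$.

We may assume $(4D)^3\varepsilon\le1$, since otherwise $p>1$. By Lemma 2, each term in Eq. (B4) has norm at most

$$\varepsilon^j\le\big((4D)^3\varepsilon\big)^{|S|}(4D)^{-|U|}.$$

Lemma 1 bounds the total by $3\cdot2^{|S|}(64D^3\varepsilon)^{|S|}\le(384D^3\varepsilon)^{|S|}$. Squaring proves Eq. (6) for the sliced process. The map $E(\cdot)$ does not depend on $r$, so the bound passes to the limit $r\to\infty$. $\square$

*Proof of Corollary 1.* The first claim holds because the two models give the same distribution of $x$.

For Eq. (7) we use the argument of Refs. [2,3]. Let $\hat E$ be a minimum-weight pattern with detectors $y$. If decoding fails, some component of $E\cup\hat E$ has size $j\ge d$. By minimality of $\hat E$, at least half of this component lies in $E$. Hence $P_{\rm fail}\le M\sum_{j\ge d}(2e\Delta\sqrt p)^j$. $\square$

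## Appendix C: Computing the conditional state

We now assume the hypotheses of Theorem 2. Since $\varepsilon$ is used only as an upper bound, set $\varepsilon=s^{20\Delta}$. Note that $s<1/400$, $s\le1/D$ and $e\Delta\le1/(2s)$. Fix an integer $\ell\ge60$ and put $\lambda=\Delta\ell$.

Stop the noise after any slice, and let $(\kappa,x)$ be a sample of the record and the outcome. Let $E=E(x)$. Fix a location $a$, and use "admissible" to mean $\{a\}$-admissible. The sum in Lemma 1 is then at most 6.

Let $P_f$ be the ordered product of the Paulis in $f$. Choosing one pattern for each outcome gives orthonormal states $P_f|\Psi\rangle$.

Let $T[X]$ be the ordered product of the recorded Kraus operators of the locations in $X$, with each jump operator divided by its norm. With $m=\prod_bm_b$, we have

$$\Pr(\kappa,x)=m^2|\alpha|^2,\qquad\alpha=\langle\Psi|P_E^\dagger T[\Lambda]|\Psi\rangle.$$

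Let $\Pi$ fix, to their values in $y$, all checks that $a$ cannot flip. Our target is the vector

$$\phi=\Pi\,T[\Lambda]|\Psi\rangle,\qquad\|\phi\|\ge|\alpha|.$$

**Proposition 1.** *Given $\kappa$, $E$ and $a$, one can compute in time $\mathrm{poly}(n,M,r,s^{-\lambda})$ a vector $\tilde\phi$, written as a combination of states $P_f|\Psi\rangle$. Except with probability $18s^{\lambda/2}$ over $(\kappa,x)$, it satisfies $\|\phi/\alpha-c\tilde\phi\|\le s^\lambda$ for some scalar $c$.*

### 1. Typical samples

Define $B=E\cup J\cup\{a\}$ and

$$\xi_X^2=\sum_{f\text{ supported in }X}\big|\langle\Psi|P_E^\dagger P_f\,T[\Lambda\setminus X]|\Psi\rangle\big|^2.$$

Call the sample *typical* if, for every admissible $U$ and every $X\subseteq U$,

$$|B\cap U|\le\frac{|U|+\lambda}{20\Delta},\qquad\text{equivalently}\qquad\varepsilon^{|B\cap U|}\ge s^{|U|+\lambda},\tag{C1}$$

$$\xi_X\le s^{-|U|-\lambda}|\alpha|.\tag{C2}$$

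**Lemma 3.** *Condition (C1) fails with probability at most $12s^{\lambda/2}$, and (C2) with probability at most $6s^{2\lambda}$.*

*Proof.* Put $\nu=(|U|+\lambda)/(20\Delta)\ge3$. If $|B\cap U|>\nu$, then $E$ or $J$ has at least $\nu/3$ elements in $U$. By App. B and Lemma 2, both sets are local stochastic with rate $p$. Also $p\le\varepsilon^{3/2}$, because $384D^3\le s^{-5\Delta}$. The failure probability is at most

$$\sum_U2\cdot2^{|U|}p^{\nu/3}\le2s^{\lambda/2}\sum_U(2\sqrt s)^{|U|}\le12s^{\lambda/2}.$$

For fixed $f$, the states $P_f^\dagger P_{E(x)}|\Psi\rangle$ are orthonormal as $x$ varies. Hence $\sum_x\xi_X^2\le4^{q|X|}\|T[\Lambda\setminus X]\Psi\|^2$.

Multiply by $m^2$ and sum over records. The records outside $X$ sum to one by trace preservation. Each location in $X$ gives at most 2, by Eq. (A1). Thus

$$\mathbb E\big[\xi_X^2/|\alpha|^2\big]\le(2\cdot4^q)^{|X|}.$$

Markov's inequality and a union bound give a failure probability of at most $s^{2\lambda}\sum_U(4^{q+1}s^2)^{|U|}\le6s^{2\lambda}$. $\square$

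The rest of this appendix concerns a fixed typical sample.

### 2. Cluster representation

For $F\subseteq\Lambda$, define

$$O_F=\sum_{F\cap B\subseteq Y\subseteq F}(-1)^{|F\setminus Y|}T[Y].$$

No location outside $B$ has a jump. The telescoping argument of Lemma 2 therefore gives $\|O_F\|\le\varepsilon^{|F\setminus B|}$. Möbius inversion gives $T[X]=\sum_{X\cap B\subseteq F\subseteq X}O_F$.

Nonadjacent locations act on disjoint qubits, so $O_F$ is the product of the commuting operators $O_C$ of its components. For a small connected set $C$, put

$$w_C=\langle\Psi|P_{E_C}^\dagger O_C|\Psi\rangle,\qquad|w_C|\le\varepsilon^{|C\setminus B|}.$$

We need one observation. Suppose a projector fixes the checks that $C$ can flip to their values under $E_C$, and no other factor flips them. Only those Pauli terms of $O_C$ that have the syndrome of $E_C$ survive. Since $|C|<d$, each acts on $|\Psi\rangle$ as a multiple of $P_{E_C}$. Thus $O_C$ can be replaced by $w_CP_{E_C}$.

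For any $K\subseteq\Lambda$, define

$$Z_K=\sum_F\ \prod_{C\text{ component of }F}w_C=\sum_F\langle\Psi|P_{E_{\Lambda\setminus K}}^\dagger O_F|\Psi\rangle.\tag{C3}$$

Here $B\setminus K\subseteq F\subseteq\Lambda\setminus K$, and all components of $F$ are small. The second equality uses the observation.

Now expand $T[\Lambda]=\sum_{F\supseteq B}O_F$. Let $G$ collect the components of $F$ that contain $a$ or are large, and apply the observation to the others. This gives

$$\phi=\sum_GZ_{G^+}\phi_G,\qquad\phi_G=\Pi\,O_GP_{E_{\Lambda\setminus G}}|\Psi\rangle,\qquad\|\phi_G\|\le\varepsilon^{|G\setminus B|}.\tag{C4}$$

The sum is over admissible $G\ni a$ for which $G^+\setminus G$ is disjoint from $B$.

For $b\notin K$, classify the terms of Eq. (C3) by the component containing $b$, if there is one. We obtain

$$Z_K=\mathbf 1[b\notin B]\,Z_{K\cup\{b\}}+\sum_Cw_CZ_{K\cup C^+}.\tag{C5}$$

Here $C\ni b$ is small, connected and disjoint from $K$, and $C^+\setminus(C\cup K)$ is disjoint from $B$.

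**Lemma 4.** *If $K\subseteq U$ with $U$ admissible, then $|Z_K/\alpha|\le6s^{-|U|-2\lambda}$.*

*Proof.* Remove the restriction to small components in Eq. (C3) by inclusion–exclusion, as in App. B:

$$Z_K=\sum_\Gamma(-1)^{c(\Gamma)}\langle\Psi|P_{E_{\Lambda\setminus K}}^\dagger O_\Gamma\,T[\Lambda\setminus(K\cup\Gamma^+)]|\Psi\rangle.$$

The sum is over $\Gamma\subseteq\Lambda\setminus K$ with only large components and with $\Gamma^+\setminus(\Gamma\cup K)$ disjoint from $B$.

Expand $O_\Gamma$ in distinct Paulis $P_f$ with $f$ supported in $\Gamma$. The squared moduli of the coefficients sum to at most $\|O_\Gamma\|^2$. Up to a phase, $P_{E_{\Lambda\setminus K}}^\dagger P_f=P_E^\dagger P_{f+E_K}$. By the Cauchy–Schwarz inequality, each term is at most $\varepsilon^{|\Gamma\setminus B|}\xi_{K\cup\Gamma^+}$ in modulus.

Apply Eq. (C1) to $\Gamma$ and Eq. (C2) to $U\cup\Gamma^+$, both of which are admissible. Then

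$$|Z_K/\alpha|\le s^{-|U|-2\lambda}\sum_\Gamma s^{(19\Delta-1)|\Gamma|}\le6s^{-|U|-2\lambda}.\qquad\square$$

### 3. The linear program

Introduce a complex unknown $u_K$ for each subset $K$ of an admissible set of size at most $2\lambda$. By Lemma 1, there are at most $6(2D)^{2\lambda}$ unknowns. With the ranges of $G$ and $C$ as in Eqs. (C4) and (C5), define

$$\phi(u)=\sum_{|G|\le\ell}u_{G^+}\phi_G,\qquad\alpha(u)=\langle\Psi|P_E^\dagger\phi(u).$$

Call $u$ *feasible* if

$$|u_K|\le s^{-5\lambda},\qquad|\alpha(u)-1|\le\tfrac12,\tag{C6}$$

and if, whenever $b\notin K$ and $K\cup\{b\}$ lies in an admissible set of size at most $\lambda$,

$$\Big|u_K-\mathbf 1[b\notin B]\,u_{K\cup\{b\}}-\sum_{|C|\le\ell}w_Cu_{K\cup C^+}\Big|\le s^{11\lambda}.\tag{C7}$$

Every index appearing here labels an unknown, because $|C^+|,|G^+|\le\lambda$.

**Lemma 5.** *The vector $u^*_K=Z_K/\alpha$ satisfies Eqs. (C6) and (C7) with the right-hand sides divided by 4. Moreover, $\|\phi/\alpha-\phi(u^*)\|\le36s^{14\lambda}$.*

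*Proof.* Lemma 4 gives $|u_K^*|\le6s^{-4\lambda}$.

In Eq. (C7), let $U\supseteq K\cup\{b\}$ be admissible with $|U|\le\lambda$. Consider an omitted term with $|C|=j>\ell$. Equation (C1) for $U\cup C$ gives $|w_C|\le\varepsilon^js^{-j-2\lambda}$. Lemma 4 for $U\cup C^+$ gives $|Z_{K\cup C^+}/\alpha|\le6s^{-\Delta j-3\lambda}$. The residual is therefore at most

$$6s^{-5\lambda}\sum_{j>\ell}(e\Delta s^{18\Delta})^j\le6s^{12\lambda}.$$

In the same way, the terms omitted from Eq. (C4), divided by $\alpha$, have total norm at most

$$6s^{-3\lambda}\sum_{|G|>\ell}s^{18\Delta|G|}\le36s^{14\lambda}.$$

Since $\langle\Psi|P_E^\dagger\phi=\alpha$, this also bounds $|\alpha(u^*)-1|$. $\square$

To find a feasible point, bound the real and imaginary parts in Eqs. (C6) and (C7) by half of each right-hand side. This is a linear program, and it has a solution by Lemma 5. The remaining margin absorbs rounding of its coefficients to $O(\lambda\log(1/s))$ bits.

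Each $O_C$ and $O_G$ acts on at most $q\ell$ qubits, so it can be computed as a matrix and expanded in Paulis. Stabilizer algebra [1] then gives $w_C$ and $\phi_G$. Admissible sets can be listed one component at a time. The total cost is $\mathrm{poly}(n,M,r,s^{-\lambda})$.

### 4. All feasible points give nearly the same state

**Lemma 6.** *If $u$ and $v$ are feasible, then $\|\alpha(v)\phi(u)-\alpha(u)\phi(v)\|\le36s^{2\lambda}$.*

*Proof.* Consider pairs $(K,K')$ whose union $U$ is admissible and has size at most $2\lambda$. Define

$$\Omega(K,K')=u_Kv_{K'}-u_{K'}v_K,$$

$$\Theta(K,K')=s^{2\lambda-|K\triangle K'|-17|U|}\,\varepsilon^{|B\cap K|+|B\cap K'|},$$

where $\triangle$ is the symmetric difference. By Eq. (C1), $\Theta\ge s^{4\lambda-15|U|}$. We prove $|\Omega|\le\Theta$ by downward induction on $|K|+|K'|$.

If $K=K'$, then $\Omega=0$. If $|U|>\lambda$, then $|\Omega|\le2s^{-10\lambda}\le s^{-11\lambda}\le\Theta$.

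Otherwise, by antisymmetry, we may assume that there is some $b\in K'\setminus K$. Apply Eq. (C7) to both $u_K$ and $v_K$:

$$|\Omega(K,K')|\le\mathbf 1[b\notin B]\,|\Omega(K\cup\{b\},K')|+\sum_{|C|\le\ell}|w_C|\,|\Omega(K\cup C^+,K')|+2s^{6\lambda}.$$

The pairs on the right have admissible unions of size at most $2\lambda$, so the induction hypothesis applies to them. We bound the three terms in turn.

- Adding $b\notin B$ to $K$ shrinks the symmetric difference by one and leaves $U$ unchanged. The first term is at most $s\,\Theta(K,K')$.
- Adding $C^+$ to $K$ increases each of $|K\triangle K'|$ and $|U|$ by at most $\Delta|C|$. It increases $|B\cap K|$ by at least $|B\cap C|$. Each summand is thus at most $\varepsilon^{|C|}s^{-18\Delta|C|}\Theta(K,K')=s^{2\Delta|C|}\Theta(K,K')$. The sum over connected $C\ni b$ is at most $s\,\Theta(K,K')$.
- The last term is at most $\Theta(K,K')/2$, because $\Theta\ge s^{4\lambda}$.

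Since $2s+\frac12\le1$, the induction is complete.

Finally,

$$\alpha(v)\phi(u)-\alpha(u)\phi(v)=\sum_{|G|,|G'|\le\ell}\Omega(G^+,G'^+)\,\big(\langle\Psi|P_E^\dagger\phi_{G'}\big)\,\phi_G.$$

The set $G^+\setminus G$ is disjoint from $B$, and likewise for $G'$. Equation (C4) and the bound on $\Omega$ therefore show that the norm is at most

$$s^{2\lambda}\Big(\sum_Gs^{2\Delta|G|}\Big)^2\le36s^{2\lambda}.\qquad\square$$

*Proof of Proposition 1.* Output $\tilde\phi=\phi(v)$ for the feasible point $v$ found by the linear program. Take $c=\alpha(u^*)/\alpha(v)$. Since $|\alpha(v)|\ge\frac12$, Lemmas 5 and 6 give

$$\|\phi/\alpha-c\tilde\phi\|\le36s^{14\lambda}+72s^{2\lambda}\le s^\lambda.$$

Lemma 3 bounds the probability of an atypical sample. $\square$

## Appendix D: The sampling algorithm

*Proof of Theorem 2.* Choose $r=O(M^2/\delta)$ so that slicing causes an error of at most $\delta/2$. We process the $Mr$ slices in order, keeping a record $\kappa$ and the pattern $E=E(x)$. Initially the record is empty and $E$ is trivial. For a slice at location $a$, the algorithm has three steps.

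1. Compute $\tilde\phi$ by Proposition 1 and normalize it.
2. Apply the slice to this state. Sample its Kraus index, extending $\kappa$ to $\kappa'$, and then sample a full outcome $x'$.
3. Among the patterns that have outcome $x'$ and differ from $E$ only within an admissible set of size at most $\lambda$, keep the least one.

Step 2 is efficient because $\tilde\phi$ has polynomially many terms. Step 3 examines at most $6(4^qD)^\lambda$ patterns. If any step has no solution, the algorithm stops with an arbitrary output.

**Step 2 is correct when run with the exact $\phi$.** Let $y_{\rm out}$ be the values of the checks fixed by $\Pi$. Then $\Pr(\kappa,y_{\rm out})=m^2\|\phi\|^2$, and $\phi/\|\phi\|$ is the corresponding conditional state. The new Kraus operators commute with $\Pi$. So if $(\kappa,x)$ has the correct distribution before the slice, $(\kappa',x')$ has the correct distribution after it.

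**Step 3 finds $E'=E(x')$.** Consider a small component $C$ of $E\cup E'\cup\{a\}$ that does not contain $a$. The outcomes $x$ and $x'$ agree on all checks that $C$ can flip. Since $|C|<d$, it follows that $\sigma(E_C)=\sigma(E'_C)$.

If $E_C\ne E'_C$, substituting the lesser for the greater would contradict the minimality of $E$ or of $E'$. Hence the two patterns differ only within an admissible set $U\subseteq E\cup E'\cup\{a\}$.

If both samples satisfy Eq. (C1) with root $a$, then $|U|\le(|U|+\lambda)/(10\Delta)$. This gives $|U|\le\lambda$, so $E'$ is among the patterns examined and is the least of them.

**Total error.** Couple the algorithm to the exact chain. Since $\|\phi/\alpha\|\ge1$, Proposition 1 bounds the trace distance between the normalized states by $s^\lambda$. The two chains first separate at a given slice with probability at most

$$18s^{\lambda/2}+s^\lambda+12s^{\lambda/2}\le31s^{\lambda/2}.$$

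Take the least $\ell\ge60$ with $32Mrs^{\lambda/2}\le\delta/2$, which leaves room for finite-precision sampling. Then $s^{-\lambda}\le s^{-60\Delta}(64Mr/\delta)^2$. Since $M\le\Delta n$, the stated running time follows. $\square$

*Proof of Corollary 2.* Run the sampler with accuracy $\delta'$. After the last slice, apply Proposition 1 once more and project $\tilde\phi$ onto the full syndrome $y$. The same projection of $\phi/\alpha$ still has norm at least one, so the error bound is preserved.

We obtain a random pair $(y,\chi)$ with $\chi$ normalized. Its average is within $O(\delta')$ of the normalized Choi state of one noisy cycle, including the syndrome register.

Write $\chi=P_y\hat O|\Psi\rangle$, where $P_y$ is a fixed Pauli with syndrome $y$ and $\hat O$ is a logical operator with $\operatorname{tr}\hat O^\dagger\hat O=2^k$. For a logical input $\psi$, accept the sample with probability $2^{-k}\|\hat O\psi\|^2\le1$. On acceptance, output $y$ and $P_y\hat O\psi/\|\hat O\psi\|$.

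The action of a map on $\psi$ equals $2^k$ times the projection of its normalized Choi state onto the reference state $\psi^*$. The acceptance probability is therefore $2^{-k}+O(\delta')$, and the average accepted output has error $O(2^k\delta')$.

After any Pauli feedback, the state is a known Pauli times a code state. Conjugating the noise of the next cycle by this Pauli changes none of $q$, $\Delta$, $d$ and $\varepsilon$, so the procedure can be repeated.

The errors of the $T$ cycles add. It suffices to take $\delta'$ equal to a small constant times $2^{-k}\delta/T$, and to allow $O(2^k\log(2T/\delta))$ attempts per cycle. $\square$

## References

[1] S. Aaronson and D. Gottesman, Phys. Rev. A **70**, 052328 (2004).

[2] A. A. Kovalev and L. P. Pryadko, Phys. Rev. A **87**, 020304(R) (2013).

[3] D. Gottesman, Quantum Inf. Comput. **14**, 1338 (2014).

[4] S. Yoshida, E. Lake, and H. Yamasaki, *Proof of a finite threshold for the union-find decoder*, arXiv:2602.20238.

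[5] Z. Schwartzman-Nowik, L. Shirizly, and H. Landa, *Modeling error correction with Lindblad dynamics and approximate channels*, arXiv:2402.16727.

[6] B. M. Terhal and G. Burkard, Phys. Rev. A **71**, 012336 (2005).

[7] P. Aliferis, D. Gottesman, and J. Preskill, Quantum Inf. Comput. **6**, 97 (2006).

[8] J. H. Chai and H. K. Ng, *On the fault-tolerance threshold for surface codes with general noise*, arXiv:2207.00217.

[9] S. J. Beale, J. J. Wallman, M. Gutiérrez, K. R. Brown, and R. Laflamme, Phys. Rev. Lett. **121**, 190501 (2018).

[10] J. K. Iverson and J. Preskill, New J. Phys. **22**, 073066 (2020).

[11] M. Christandl, O. Fawzi, and A. Goswami, PRX Quantum **6**, 040334 (2025).

[12] S. Tamiya and M. Koashi, *Proof of a positive coherent-error threshold for topological quantum codes*, arXiv:2609.20708.

[13] S. W. P. Kim and M. McGinley, *Mixed-state topological order and error-correction thresholds in non-Abelian codes: rigorous results*, arXiv:2607.21706.

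[14] Z. Han, Y. Zhao, Y. Xu, Y. Wang, and Z.-W. Liu, *Coherent error threshold for quantum LDPC codes*, arXiv:2609.20537.

[15] Y. Zhao, Z. Han, and Z.-W. Liu, *Fault-tolerant single-shot quantum error correction under general local circuit noise*, arXiv:2612.22323.

[16] S. Bravyi, M. Englbrecht, R. König, and N. Peard, npj Quantum Inf. **4**, 55 (2018).

[17] A. S. Darmawan, Y. Kolesnyk, and R. König, *Classical simulation of coherent crosstalk in surface codes*, arXiv:2609.40279.

[18] A. S. Darmawan and D. Poulin, Phys. Rev. Lett. **119**, 040502 (2017).

[19] J. Hines *et al.*, *Simulating quantum error correction beyond Pauli stochastic errors*, arXiv:2603.18457.

[20] S. Bravyi, D. Gosset, and Y. Liu, Phys. Rev. Lett. **128**, 220503 (2022).

[21] C. Gruber and H. Kunz, Commun. Math. Phys. **22**, 133 (1971).

[22] A. Moitra, J. ACM **66**(2), 10 (2019).

[23] J. van den Berg and C. Maes, Ann. Probab. **22**, 749 (1994).

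[24] C. Yin and A. Lucas, *Heisenberg-limited metrology with perturbing interactions*, arXiv:2308.10929.

[25] C. Borgs, J. Chayes, J. Kahn, and L. Lovász, Random Struct. Algorithms **42**, 1 (2013).
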